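\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmmain}{Theorem \ref{thm.main}}
\newtheorem*{thmsub}{Theorem \ref{thm.sub}}
\newtheorem*{thmex}{Theorem \ref{thm.example}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\om}{\omega}
\newcommand{\sse}{\subseteq}
\newcommand{\re}{{\restriction}}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}

\title[Ramsey theory of binary homogeneous structures]{Infinite-dimensional Ramsey theory for binary homogeneous structures with finite big Ramsey degrees}
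\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05D10, 05C55, 03C15, 03E15}

\begin{document}

\begin{abstract}
Let $\bK$ be a homogeneous structure with finitely many relations of arity at most two. We prove that $\bK$ has finite big Ramsey degrees if and only if it has a recurrent big Ramsey structure whose copies form a topological Ramsey space. Thus the hypothesis SDAP$^+$ in Dobrinen's infinite-dimensional Ramsey theorem can be replaced by one which is necessary. For these structures, this also answers questions of Dobrinen and Zucker on the existence of recurrent big Ramsey structures. We further prove a Ramsey theorem for Souslin-measurable colorings of the copies of an arbitrary substructure, finite or infinite, and this gives exact degrees for all substructures. The expansions cannot always be taken in a finite language, as we show by an example whose big Ramsey degrees grow doubly exponentially.
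\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The results of this paper descend from the infinite form of Ramsey's theorem.

\begin{thm}[Ramsey \cite{Ramsey}]
For every $k\ge1$, each finite coloring of the $k$-element subsets of $\om$ is constant on the $k$-element subsets of some infinite set.
\end{thm}

For colorings of infinite sets, some regularity has to be assumed. It is enough that the coloring be clopen (Nash-Williams \cite{NW}), Borel (Galvin and Prikry \cite{GP}), or analytic (Silver \cite{Silver}). Ellentuck \cite{Ellentuck} then identified the completely Ramsey sets as those with the property of Baire in a finer topology.

Kechris, Pestov and Todorcevic \cite{KPT} asked for such theorems with infinite sets replaced by copies of a homogeneous structure $\bK$. Colorings of finite substructures are already an obstacle, measured by the big Ramsey degrees of $\bK$. One therefore colors the copies of an expansion of $\bK$. To recover the exact degrees, as Todorcevic requested (see \cite{DobSDAP}), one uses a \emph{big Ramsey structure} in the sense of Zucker \cite{ZuckerDyn}. Such an expansion is \emph{recurrent} if it reappears inside every copy of $\bK$.

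Call a structure \emph{binary} if it has finitely many relations, all of arity at most two. After treating the Rado graph in \cite{DobRado}, Dobrinen \cite{DobSDAP} considered binary homogeneous structures with the amalgamation property SDAP$^+$ or LSDAP$^+$ of \cite{CDP}. She proved that Borel sets of copies of a good diagonal coding antichain are completely Ramsey, and obtained Ellentuck theorems for structures resembling the rationals. Dobrinen and Zucker \cite{DZ}, using the diaries of \cite{Exact}, treated finitely constrained binary free amalgamation classes. They proved a Ramsey theorem for Souslin-measurable colorings, and an Ellentuck theorem for a monoid of strong embeddings. Todorcevic and Unger \cite{TU} found elementary proofs of the pigeonhole principles for the rationals and the Rado graph. Further topological Ramsey spaces of trees, which give upper bounds on big Ramsey degrees, appear in \cite{Successor,HKS}.

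All of these results begin with an explicit tree representation. We assume only that the big Ramsey degrees are finite.

\begin{thmmain}
For a countably infinite binary homogeneous structure $\bK$, the following are equivalent.
\begin{enumerate}
\item $\bK$ has finite big Ramsey degrees.
\item $\bK$ has a recurrent big Ramsey structure.
\item $\bK$ has a recurrent big Ramsey structure $\bM$ such that the space of all copies of $\bM$ in $\bM$ is a topological Ramsey space. In particular, a set of copies is completely Ramsey if and only if it has the property of Baire in the Ellentuck topology.
\end{enumerate}
In \textup{(3)}, $\bM$ can be found inside any given recurrent big Ramsey structure for $\bK$.
\end{thmmain}

Dobrinen and Zucker \cite[Section 1]{DZ} list as open whether finite big Ramsey degrees imply the existence of a big Ramsey structure, and whether a recurrent one then exists; see also \cite[Section 3]{HZ}. Hubi\v{c}ka and Zucker \cite{HZ} and Hu \cite{Hu} obtain big Ramsey structures when an auxiliary structure satisfying the infinite Ramsey theorem is given. Theorem \ref{thm.main} answers both questions for all binary homogeneous structures. Besides the structures of \cite{DobSDAP,DZ}, it applies, for instance, to the generic partial order \cite{Hubicka} and to the metric spaces of \cite{Cycles}.

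In \cite{DobSDAP,DZ}, the infinite objects being colored are copies of $\bK$. Our second theorem allows any substructure, and any recurrent big Ramsey structure.

\begin{thmsub}
Let $\bK^*$ be a recurrent big Ramsey structure for a countably infinite binary homogeneous structure, and let $\bN$ be any finite or infinite substructure of $\bK^*$. Every finite Souslin-measurable coloring of $\Emb(\bN,\bK^*)$ is constant on $h\circ\Emb(\bN,\bK^*)$ for some $h\in\Emb(\bK^*,\bK^*)$.
\end{thmsub}

Corollary \ref{cor.degrees} deduces the exact degree of every substructure of $\bK$, finite or infinite. The diagonal coding antichains of \cite{DobSDAP} give recurrent big Ramsey structures (see \cite[Section 1]{DZ}). For them, Theorem \ref{thm.sub} extends the Ramsey conclusion of Dobrinen's theorem, and Theorem \ref{thm.main} characterizes the completely Ramsey sets over a suitable subantichain. Some choice of $\bM$ is needed, since the Ellentuck theorem fails for certain diaries \cite[Section 8]{DZ}.

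The expansions in \cite{DobSDAP,DZ} are determined by their substructures of bounded size. Our main difficulty is that no such bound is available, so that infinitely many colorings have to be controlled on one copy of $\bK$. This difficulty cannot be avoided.

\begin{thmex}
There is a binary homogeneous structure which has finite big Ramsey degrees, but has no big Ramsey structure in a finite relational language.
\end{thmex}

We overcome it with two results which are uniform in the arity. Theorem \ref{thm.bound} bounds the number of ways in which a recurrent coloring can behave over a finite set. Theorem \ref{thm.local} shows that a tuple interacts with a finite initial segment only through the $1$-types of its entries. We do not know whether the implication from (1) to (2), or Theorem \ref{thm.sub}, holds for all homogeneous structures in finite languages of higher arity.

Section \ref{sec.background} develops big Ramsey degrees over finite sets. Section \ref{sec.recurrent} constructs $\bM$. Section \ref{sec.space} introduces the space of its copies and proves the Pigeonhole Principle, and Section \ref{sec.CR} proves the Ellentuck theorem. The main theorems are in Section \ref{sec.main}, and the example is in Section \ref{sec.example}.

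\section{Background}\label{sec.background}

\subsection{Homogeneous structures and their embeddings}

In Sections \ref{sec.background}--\ref{sec.main}, $\bK$ is a countably infinite binary homogeneous structure with universe $K$. We use the following standard facts (see \cite{Cameron}). The structure $\bK$ is $\om$-categorical and eliminates quantifiers, so its self-embeddings are elementary and finite sets have finite algebraic closure. If $\bN$ is countable and its age is contained in that of $\bK$, then every embedding of a finite substructure of $\bN$ into $\bK$ extends to $\bN$. A \emph{copy} is the image of an embedding. Composition is written as juxtaposition.

Fix a maximal chain $K_0\subsetneq K_1\subsetneq\cdots$ of finite algebraically closed sets with union $K$. Thus $K_0=\acl(\emptyset)$, and any two points of $K_{n+1}\setminus K_n$ are interalgebraic over $K_n$. If algebraic closure is trivial, $K_n$ consists of the first $n$ points of an enumeration. The \emph{level} $|v|$ of $v\in K$ is the least $n$ with $v\in K_n$. Put
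\[
\pi_n(y)=\tp(y/K_n).
\]
Types are quantifier-free and include equalities.

Let $S_n$ be the monoid of self-embeddings of $\bK$ fixing $K_n$ pointwise, and let $S=S_0$. Any self-embedding permutes $K_0$ and agrees there with an automorphism. Hence every copy of $\bK$ in $\bK$ is the image of a member of $S$.

If $\xi_m\in S_m$ for all $m\ge n$, then $\xi_n\xi_{n+1}\cdots$ converges pointwise, and the limit lies in $\xi_n\cdots\xi_mS_{m+1}$ for each $m\ge n$. We call this construction \emph{fusion}.

\begin{fact}\label{fact.avoid}
For every $n$ and finite $B\sse K$, some $\xi\in S_n$ satisfies $\xi[K]\cap B\sse K_n$.
\end{fact}

\begin{proof}
By Neumann's separation lemma, any finite subset of $K\setminus K_n$ can be moved off $B$ by an automorphism fixing $K_n$ pointwise. By compactness, an elementary extension of $\bK$ contains a copy of $\bK$ over $K_n$ missing $B\setminus K_n$. Embed the union of this copy and $B$ into $\bK$ over $K_n\cup B$.
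\end{proof}

\subsection{Big Ramsey degrees over finite sets}

An \emph{$r$-ary coloring} is a function $c$ from $K^r$ to a finite set. For $\eta\in S$, put $c\eta(\bar y)=c(\eta\bar y)$. A coloring of the form $qc$, for a function $q$ on the range of $c$, is a \emph{factor} of $c$. A finite tuple of colorings is regarded as one coloring, adding dummy variables if necessary.

\begin{defn}
Let $t_n(r)$ be the least $t$ such that for every $r$-ary coloring $c$ there is $\xi\in S_n$ for which $c\xi$ takes at most $t$ values. An $r$-ary coloring $c$ is \emph{$n$-exact} if $c\xi$ takes exactly $t_n(r)$ values for all $\xi\in S_n$. It is \emph{$n$-recurrent} if $c\in c\xi S_n$ for all $\xi\in S_n$.
\end{defn}

The number $t_0(r)$ is the sum, over the finitely many types of $r$-tuples, of the corresponding big Ramsey degrees for embeddings. So $\bK$ has \emph{finite big Ramsey degrees} exactly when every $t_0(r)$ is finite. We assume this through Section \ref{sec.CR}.

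For a relational expansion $\bK^*$ of $\bK$, let $\tau_r$ send each $r$-tuple to its type in $\bK^*$. Then $\bK^*$ is a \emph{big Ramsey structure} if every $\tau_r$ is a $0$-exact coloring. In that case so is the pullback $\bK^*\eta$, for any $\eta\in S$. Also, distinct points of $K_0$ have distinct types, as otherwise giving one of them a new color would contradict the definition of $t_0(1)$. So $\Emb(\bK^*,\bK^*)\sse S$. We call $\bK^*$ \emph{$n$-recurrent} if $\xi S_n$ contains a self-embedding of $\bK^*$ for every $\xi\in S_n$. \emph{Recurrent} means $0$-recurrent.

\begin{lem}\label{lem.transfer}
Let $\bar a$ enumerate $K_n$. For each $r$-ary coloring $c$ there is a coloring $d$ such that for every $\eta\in S$, some $\xi\in S_n$ satisfies $c\xi(\bar y)=d\eta(\bar a,\bar y)$ for all $\bar y$. Hence $t_n(r)\le t_0(|K_n|+r)$.
\end{lem}

\begin{proof}
For each $\bar b$ of the same type as $\bar a$, fix an automorphism $\sigma_{\bar b}$ sending $\bar b$ to $\bar a$, and let $d(\bar b,\bar y)=c(\sigma_{\bar b}\bar y)$. Define $d$ arbitrarily elsewhere. Take $\xi=\sigma_{\eta\bar a}\eta$.
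\end{proof}

By the minimality of $t_n(r)$, there are $n$-exact colorings of every arity. Both $n$-exactness and $n$-recurrence pass from $c$ to $c\xi$ for $\xi\in S_n$.

\begin{lem}\label{lem.factor}
Let $c$ be $n$-exact and $n$-recurrent, and let $d$ have the same arity. There is $\xi\in S_n$ such that $c\xi=c$ and $d\xi=qc$ for some $q$. If $d\in cS_n$, then $q$ permutes the range of $c$.
\end{lem}

\begin{proof}
Choose $\xi$ so that $(c,d)\xi$ takes at most $t_n(r)$ values. Since $c\xi$ takes that many, $d\xi=qc\xi$ for some $q$. Multiply $\xi$ on the right to arrange $c\xi=c$. If $d\in cS_n$, then $d\xi$ takes every value of $c$, so $q$ is onto.
\end{proof}

\subsection{Recurrent colorings}

An \emph{$n$-class} is a set $cS_n$ with $c$ an $n$-recurrent coloring. Two $n$-classes are equal or disjoint.

\begin{lem}\label{lem.recurrent}
For every coloring $c$ and every $n$, some member of $cS_n$ is $n$-recurrent. There are finitely many $n$-classes with a given arity and set of colors.
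\end{lem}

\begin{proof}
Fix the arity $r$ and the set $C$ of colors, and write $d\le_n c$ if $d\in cS_n$. Given finitely many colorings $c_i$, choose $\xi\in S_n$ on which their product takes at most $t_n(r)$ values. At most $|C|^{t_n(r)}$ of the $c_i\xi$ are distinct. So this number bounds the size of any \emph{antichain}, that is, of any set in which no two members have a common $\le_n$-lower bound. The second assertion follows.

Call $c$ \emph{directed} if any two colorings below it have a common lower bound. Every coloring has a directed one below it, namely any member of an antichain of maximum size below it. On directed colorings, having a common lower bound is an equivalence relation with finitely many classes, which we call \emph{$n$-atoms}. Each $n$-atom is closed downward and directed downward, and its members agree on $K_n^r$.

For each $n$-atom $\alpha$ there is an $(n+1)$-atom $\beta$ which meets $cS_n$ for every $c\in\alpha$. Otherwise, choose a counterexample $c_\beta\in\alpha$ for each $\beta$, and let $c$ be a common $\le_n$-lower bound of these. Then $cS_{n+1}$ meets no $(n+1)$-atom, which is impossible.

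Starting from any $n$-atom $\alpha_n$, choose $\alpha_{n+1},\alpha_{n+2},\dots$ in this way. Given $c\in\alpha_n$, choose $\xi_m\in S_m$ successively so that $c\xi_n\cdots\xi_m\in\alpha_{m+1}$, and let $\xi$ be their fusion. For every $m\geq n$, the coloring $c^*=c\xi$ agrees on $K_m^r$ with the members of $\alpha_m$. So $c^*$ does not depend on $c$. It therefore lies below every member of $\alpha_n$, and in particular it is $n$-recurrent.
\end{proof}

\section{Recurrent big Ramsey structures}\label{sec.recurrent}

\subsection{Widening}

The next lemma is the only step in the proofs of Theorems \ref{thm.main} and \ref{thm.sub} which uses the bound on the arity.

\begin{lem}\label{lem.extension}
For each $m$ there is $j\in S_m$ with the following property. For every $\psi\in S$ there is $\xi\in S_m$ such that
\[
\xi y=j\psi y\quad\text{whenever}\quad \pi_m(\psi y)=\pi_m(y).
\]
Every member of $jS_m$ has the same property.
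\end{lem}

\begin{proof}
Let $\bar v$ enumerate $K_m$. For an embedding $a:K_m\to\bK$, let
\[
D_a=\{z\in K:\tp(a\bar v,z)=\tp(\bar v,z)\}.
\]
The union of $a^{-1}$ and the identity on $D_a$ is well defined and preserves the type of every pair. Since $\bK$ is binary, it is a partial isomorphism. Extend it to an embedding $q_a$ of $\bK$ into a fixed $\aleph_1$-saturated elementary extension. There are countably many $a$, so there is an embedding $J$ of $K\cup\bigcup_aq_a[K]$ into $\bK$ fixing $K_m$. Let $j=J\re K$.

Given $\psi$, put $a=\psi\re K_m$ and $\xi=Jq_a\psi\in S_m$. If $\pi_m(\psi y)=\pi_m(y)$, then $\psi y\in D_a$, so $\xi y=j\psi y$. For $j\rho$ with $\rho\in S_m$, apply this to $\rho\psi$.
\end{proof}

Let $\nu$ be a unary $n$-exact, $n$-recurrent coloring, and let $\mu$ be a unary $m$-exact, $m$-recurrent coloring. Put
\[
U=\{\rho\in S_n:\nu\rho=\nu\},\qquad V=\{\xi\in S_m:\mu\xi=\mu\}.
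\]
A \emph{$(\nu,\mu)$-cell} is a nonempty set
\[
\Theta=\{\theta\in S:\theta\re K_n=a\text{ and }\mu\theta=h\nu\},
\]
where $a:K_n\to K_m$, and $h$ maps the range of $\nu$ to the range of $\mu$. There are finitely many cells, and each satisfies $V\Theta U\sse\Theta$.

The following lemma replaces Todorcevic's axiom \textbf{A.3}(2) from \cite{Todorcevic}. The idea of asking for amalgamation only inside a generically placed copy comes from the \textbf{A.3}(2)-ideals of \cite{DZ}. Taking powers to undo a permutation of types is a familiar device from the theory of canonical functions; see \cite{BPT,HZ}.

\begin{lem}[Widening]\label{lem.widen}
There is $j\in V$ such that for every cell $\Theta$ and every $\theta_0\in\Theta$, some $\xi\in V$ satisfies $\xi\Theta\sse j\theta_0U$.
\end{lem}

\begin{proof}
Take $j$ from Lemma \ref{lem.extension}. As $\mu$ is $m$-recurrent, we may assume $j\in V$. Let $\Theta$ be given by $a$ and $h$. Extend $a^{-1}$ to an automorphism and multiply it on the right by a member of $V$, using Lemma \ref{lem.factor}. This gives $\sigma\in S$ such that $\sigma a$ is the identity and $\nu\sigma=q\mu$ for some $q$.

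For $\theta\in\Theta$ we have $\sigma\theta\in S_n$ and $\nu\sigma\theta=qh\nu$. By exactness, $qh$ is a permutation, say of order $p$. Put $\phi=(\sigma\theta_0)^{p-1}\sigma$. Then $\nu\phi\theta=(qh)^p\nu=\nu$, so $\phi\Theta\sse U$.

Let $\psi=\theta_0\phi$. For $\theta\in\Theta$ we have $\psi\theta\in\theta_0U\sse\Theta$, so $\mu\psi\theta=\mu\theta$. Being $S_m$-invariant, $\pi_m$ is a factor of $\mu$ by Lemma \ref{lem.factor}. Hence $\pi_m\psi\theta=\pi_m\theta$. Lemma \ref{lem.extension} now gives one $\xi\in S_m$ with $\xi\theta=j\psi\theta$ for all $\theta\in\Theta$. Thus
\begin{equation}\label{eq.widen}
\xi\Theta\sse j\theta_0U\sse\Theta.
\end{equation}
This remains true when $\xi$ is multiplied on the right by a member of $V$. So by Lemma \ref{lem.factor} we may assume that $\mu\xi=q'\mu$ for a permutation $q'$. Some positive power of $\xi$ then lies in $V$, and it still satisfies \eqref{eq.widen}.
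\end{proof}

\subsection{A bound independent of the arity}

\begin{thm}\label{thm.bound}
Let $c$ be a $0$-recurrent coloring of any arity. Then $cS$ contains at most $t_0\bigl(|K_n|+t_n(1)\bigr)$ different $n$-classes.
\end{thm}

\begin{proof}
Fix a unary $n$-exact, $n$-recurrent coloring $\nu$. Say that a coloring $d$ is \emph{settled at $m$} if there is a unary $m$-exact, $m$-recurrent $\mu$ such that for each $(\nu,\mu)$-cell $\Theta$, the set $d\Theta$ lies within one $n$-class. If $\mu$ witnesses this and $\xi\in S_m$, then $\mu\xi$ witnesses that $d\xi$ is settled at $m$.

For every $d$, some member of $dS_m$ is settled at $m$. Indeed, fix $\mu$, a cell $\Theta$, and $j$ as in Lemma \ref{lem.widen}. Take $\theta\in\Theta$, and choose $\rho\in S_n$ so that $dj\theta\rho$ is $n$-recurrent. As $\nu$ is $n$-recurrent, we may take $\rho\in U$. Widening with $\theta_0=\theta\rho$ gives $\xi\in V$ such that $d\xi\Theta$ lies in the $n$-class of $dj\theta_0$. Since $V$ maps every cell into itself, the cells can be treated one after another.

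By fusion, some $c'\in cS$ is settled at every $m$, with witnesses $\mu_m$. Call $\theta\in S$ \emph{normal} if it lies in a $(\nu,\mu_m)$-cell, where $m$ is least such that $\theta[K_n]\sse K_m$. By Lemma \ref{lem.factor}, every set $\theta S_n$ has a normal member.

Let $\bar y$ list $K_n$ and one point from each fiber of $\nu$. For normal $\theta$, the tuple $\theta\bar y$ determines $m$ and the cell of $\theta$, and hence the $n$-class of $c'\theta$. Color $\theta\bar y$ by this class, and give all remaining tuples one further color. By Lemma \ref{lem.recurrent}, finitely many colors are used. Choose $\zeta\in S$ whose image carries at most $t_0(|K_n|+t_n(1))$ of them. Every $n$-class contained in $c'\zeta S$ has a member $c'\zeta\theta$ with $\zeta\theta$ normal, so it is one of these colors. Finally, $c'\zeta S=cS$ because $c$ is $0$-recurrent.
\end{proof}

\subsection{Recurrence in all arities}

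\begin{thm}\label{thm.M}
There is a big Ramsey structure $\bM$ for $\bK$ which is $n$-recurrent for every $n$. If $\bK^*$ is a recurrent big Ramsey structure for $\bK$, one can take $\bM=\bK^*\eta$ for some $\eta\in S$.
\end{thm}

\begin{proof}
We first find a big Ramsey structure $\bK^*$ for which each $\tau_r$ separately is $0$-recurrent; compare the compatibility argument in \cite{Hu}. This step is omitted if a recurrent $\bK^*$ is given.

Choose $0$-exact $r$-ary colorings $c_r$ so that each $(c_1,\dots,c_r)$ is $0$-recurrent, as follows. Given $c_1,\dots,c_r$, take a $0$-exact $d$ of arity $r+1$, and $\eta\in S$ such that $(c_1,\dots,c_r,d)\eta$ is $0$-recurrent. Multiply $\eta$ on the right so that it preserves $c_1,\dots,c_r$, and let $c_{r+1}=d\eta$. Let $\bK^*$ expand $\bK$ by all fibers of all the $c_r$. If $d$ is the truth value of an atomic formula in $r$ variables, some $\eta\in S$ makes $d\eta$ a factor of $c_r\eta$. We may require $\eta$ to preserve any finitely many $c_i$, and hence both $d$ and $c_r$. So $d$ is a factor of $c_r$. Thus $\tau_r$ and $c_r$ have the same fibers, as required.

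Now $\tau_r$ is obtained from $\tau_{r+1}$ by repeating a variable. Therefore $\tau_{r+1}\theta S_n\mapsto\tau_r\theta S_n$ is a well-defined map from the $n$-classes in $\tau_{r+1}S$ to those in $\tau_rS$. It is onto by Lemma \ref{lem.recurrent}. By Theorem \ref{thm.bound}, there are $k_0<k_1<\cdots$ such that it is a bijection whenever $r\ge k_n$.

By fusion, choose $\eta\in S$ such that $\tau_{k_{n+1}}\eta$ is $n$-recurrent for every $n$. Put $\bM=\bK^*\eta$ and $b_n=\tau_{k_n}\eta$, so that $b_n$ and $b_{n+1}$ are both $n$-recurrent. We claim:
\begin{equation}\label{eq.lift}
\text{if $\theta\in S$ and $b_n\theta=b_n$, then $b_{n+1}\theta\xi=b_{n+1}$ for some $\xi\in S_n$.}
\end{equation}
Choose $\rho\in S_n$ with $b_{n+1}\theta\rho$ being $n$-recurrent. In arity $k_n$, its class is mapped to the class of $b_n\rho$, which is the class of $b_n$. By injectivity, $b_{n+1}\theta\rho$ and $b_{n+1}$ are in the same $n$-class. This proves \eqref{eq.lift}.

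Given $\theta\in S_n$, first multiply it on the right by a member of $S_n$ so that it preserves $b_n$. Then apply \eqref{eq.lift} at $n,n+1,\dots$ and take the fusion. The resulting member of $\theta S_n$ preserves every $b_m$, so it is a self-embedding of $\bM$.
\end{proof}

\section{Baire spaces of copies and the Pigeonhole Principle}\label{sec.space}

Fix a big Ramsey structure $\bM$ which is $n$-recurrent for every $n$. Write $\tp^*$ for types in $\bM$, and put
\[
T=\Emb(\bM,\bM),\qquad T_n=T\cap S_n,\qquad \nu_n(y)=\tp^*(y/K_n).
\]
The monoid $T$ is closed under pointwise limits, so fusion can be carried out in $T$.

\begin{lem}\label{lem.canonical}
The coloring $\tp^*(\cdot/K_n)$ of $r$-tuples is $n$-exact and $n$-recurrent. For every $r$-ary coloring $c$ there is $\xi\in T_n$ such that $c\xi$ is a factor of it.
\end{lem}

\begin{proof}
This coloring is $n$-recurrent because $\bM$ is, so it has at most $t_n(r)$ values. Given $c$, take $d$ from Lemma \ref{lem.transfer} and make $d\eta$ a factor of $\tp^*$ by Lemma \ref{lem.factor}. This gives $\xi\in S_n$ with $c\xi$ a factor of $\tp^*(\cdot/K_n)$, and exactness follows. Now apply Lemma \ref{lem.factor}, and use the $n$-recurrence of $\bM$ to multiply the resulting $\xi$ on the right into $T_n$.
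\end{proof}

In particular, $\tp^*(\cdot/K_0)$ and $\tp^*$ have the same fibers.

\begin{lem}\label{lem.levels}
For each $\theta\in T$ there is a strictly increasing $\hat\theta:\om\to\om$ with $\hat\theta(0)=0$ such that $|\theta v|=\hat\theta(|v|)$ for all $v$, and $\nu_{\hat\theta(n)}\theta$ has the same fibers as $\nu_n$ for all $n$. Moreover, the relations
\begin{equation}\label{eq.relations}
|u|\le|v|\qquad\text{and}\qquad \nu_{|v|}(y)=\nu_{|v|}(y')
\end{equation}
are preserved by all isomorphisms between substructures of $\bM$.
\end{lem}

\begin{proof}
Let $e(u,v,y,y')$ record the truth values in \eqref{eq.relations}. The first assertion says exactly that $e\theta=e$. Choose $\eta\in T$ so that $e\eta$ is a factor of $\tp^*$. It suffices to find one $\zeta\in\eta T$ satisfying the first assertion, for then $e=e\zeta=e\eta$.

Let $\zeta_0=\eta$ and $m_0=0$. Suppose that for $i\le n$, the map $\zeta_n$ sends level $i$ into level $m_i$, and $\nu_{m_i}\zeta_n$ has the same fibers as $\nu_i$. These properties hold throughout $\zeta_nT_n$. By Fact \ref{fact.avoid} and $n$-recurrence, some $\zeta'\in\zeta_nT_n$ sends level $n+1$ outside $K_{m_n}$. The images of the points of level $n+1$ are interalgebraic over $K_{m_n}$, so they lie in a single level $m_{n+1}>m_n$. Choose $\zeta_{n+1}\in\zeta'T_{n+1}$ so that $\nu_{m_{n+1}}\zeta_{n+1}$ is a factor of $\nu_{n+1}$. The converse holds as well, since $\zeta_{n+1}$ preserves types and maps $K_{n+1}$ into $K_{m_{n+1}}$. Let $\zeta=\lim_n\zeta_n$.
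\end{proof}

Applying Lemma \ref{lem.canonical} to a linear order of $K$ shows that $T$ preserves some linear order. Together with Lemma \ref{lem.levels}, this makes $\bM$ rigid. So we may identify $T$ with the set of copies of $\bM$ in $\bM$, a subspace of the Baire space $[K]^{\om}$.

\begin{thm}[Locality]\label{thm.local}
If $\tp^*(\bar y)=\tp^*(\bar z)$ and $\nu_m(y_i)=\nu_m(z_i)$ for all $i$, then $\tp^*(\bar y/K_m)=\tp^*(\bar z/K_m)$.
\end{thm}

\begin{proof}
Apply $\nu_m$ and $\pi_m$ to tuples coordinatewise. Let $X$ be the set of tuples with the same $\tp^*$ and the same $\nu_m$ as $\bar y$. Put $\tau=\tp^*(\cdot/K_m)$ and $\bar p=\pi_m(\bar y)$. We show that $\tau$ is constant on $X$.

Take $j$ from Lemma \ref{lem.extension}. Choose automorphisms $\sigma_0,\sigma_1,\ldots\in S$ so that for each $\eta\in S$, some $\sigma_i\eta$ lies in $S_m$. For a tuple $\bar x$, let $i(\bar x)$ be the least $i$ such that $\pi_m(\sigma_i\bar x)=\bar p$, and set
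\[
d(\bar x)=\tau(j\sigma_{i(\bar x)}\bar x).
\]
If there is no such $i$, give $\bar x$ one further color. Choose $\eta\in T$ with $d\eta$ a factor of $\tp^*$, and $i_0$ with $\sigma_{i_0}\eta\in S_m$. After multiplying $\eta$ on the right by a member of $T_m$, we may assume that $\pi_m\sigma_i\eta$ is a factor of $\nu_m$ for all $i\le i_0$.

For $\bar x\in X$ we have $i(\eta\bar x)\le i_0$, so $i(\eta\bar x)$ has a constant value $i$ on $X$. Then $\psi=\sigma_i\eta$ satisfies $\pi_m(\psi\bar x)=\bar p=\pi_m(\bar x)$ on $X$. By Lemma \ref{lem.extension}, some $\xi\in S_m$ satisfies $\xi\bar x=j\psi\bar x$ on $X$. Hence $\tau\xi$ agrees with $d\eta$ on $X$, and so is constant there.

Finally choose $\xi'\in T_m$ with $\tau\xi\xi'=q\tau$. By exactness, $q$ is a permutation. Since $\xi'X\sse X$, the coloring $q\tau$ is constant on $X$, and therefore so is $\tau$.
\end{proof}

As in \cite{DobSDAP}, a finite approximation to a copy must record how the rest of the copy passes the current level.

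\begin{defn}
The $n$-th \emph{stem} of $\theta\in T$ is $r_n(\theta)=(n,m,\nu_m\theta)$, where $m=\hat\theta(n)$. Its \emph{length} is $n$ and its \emph{depth} is $m$. For a stem $s$ of length $n$, let $[s]=\{\theta\in T:r_n(\theta)=s\}$. The \emph{successors} of $s$ are the stems $r_{n+1}(\theta)$ with $\theta\in[s]$. The \emph{Ellentuck topology} on $T$ has as a base the sets $\theta T_n$.
\end{defn}

Thus $\theta T_n$ consists of the subcopies of $\theta[K]$ which begin with $\theta[K_n]$. This topology refines the metric topology of pointwise convergence. The following facts are immediate from Lemma \ref{lem.levels}.

\begin{fact}\label{fact.stems}
Let $s=r_n(\theta)$ have depth $m$.
\begin{enumerate}
\item $s$ determines $\theta\re K_n$ and the shorter stems of $\theta$. The set $[s]$ is the intersection of $T$ with a $(\nu_n,\nu_m)$-cell.
\item $\theta T_n\sse[s]$, so $\eta[s]$ is Ellentuck open for all $\eta\in T$. Also $[r_n(\mathrm{id})]=T_n$.
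\item There are finitely many stems of each depth.
\item For $\eta\in T$, the stem $r_n(\eta\theta)$ depends only on $\eta$ and $s$. We denote it by $\eta s$. If $\eta\in T_m$, then $\eta s=s$.
\end{enumerate}
\end{fact}

\begin{thm}[Pigeonhole Principle]\label{thm.pigeon}
Let $s$ have depth $m$, and let $\chi$ be a finite coloring of its successors. There is $\xi\in T_m$ such that $\chi(\xi s')$ is the same for all successors $s'$ of $s$.
\end{thm}

\begin{proof}
Let $n$ be the length of $s$, and let $\bar y$ list one point from each fiber of $\nu_{n+1}$. This list includes $K_{n+1}$. By Lemma \ref{lem.levels}, $\theta\bar y$ determines $r_{n+1}(\theta)$. So there is a coloring $c$ with $c(\theta\bar y)=\chi(r_{n+1}(\theta))$ for $\theta\in[s]$. By Theorem \ref{thm.local}, all these tuples $\theta\bar y$ have the same type over $K_m$ in $\bM$. Apply Lemma \ref{lem.canonical}.
\end{proof}

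\begin{lem}\label{lem.amalg}
Let $s$ have length $n$ and depth $m$. There is $j\in T_m$ such that for every $\theta\in[s]$, some $\xi\in T_m$ satisfies $\xi[s]\sse j\theta T_n$.
\end{lem}

\begin{proof}
Write $[s]=\Theta\cap T$, and use Lemma \ref{lem.widen} with $\nu=\nu_n$ and $\mu=\nu_m$. By $m$-recurrence, the $j$ in its proof can be taken in $T_m$. Given $\theta$, we obtain $\xi_1\in V$ with $\xi_1\Theta\sse j\theta U$. Choose $\xi_2\in S_m$ with $\xi=\xi_1\xi_2\in T_m$. Then $\nu_m\xi_2=\nu_m\xi_1\xi_2=\nu_m$, so $\xi_2\in V$. Hence $\xi[s]\sse T\cap j\theta U=j\theta T_n$.
\end{proof}

\section{Sets with the property of Baire are completely Ramsey}\label{sec.CR}

A set is \emph{homogeneous} for $\cX\sse T$ if it is contained in $\cX$ or disjoint from $\cX$. We call $\cX$ \emph{completely Ramsey} if for all $\eta\in T$ and $n$ there is $\xi\in T_n$ with $\eta\xi T_n$ homogeneous for $\cX$. Topological terms in this section refer to the Ellentuck topology. The argument is the combinatorial forcing of \cite{NW,GP,Ellentuck}, with Lemma \ref{lem.amalg} used as in \cite{DZ}.

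\begin{lem}\label{lem.dichotomy}
Let $\cX\sse T$ be open, let $\eta\in T$, and let $s_0$ be a stem of depth $m_0$. There is $\eta'\in\eta T_{m_0}$ such that $\eta'[s_0]$ is homogeneous for $\cX$.
\end{lem}

\begin{proof}
Let $s$ have length $n$ and depth $m$. Say that $\zeta\in T$ \emph{accepts} $s$ if $\zeta[s]\sse\cX$. Say that $\zeta$ \emph{rejects} $s$ if there is no $\theta\in[s]$ with $\zeta\theta T_n\sse\cX$. In either case $\zeta$ \emph{decides} $s$, and the two cases exclude each other. If $\zeta$ decides $\xi s$, then $\zeta\xi$ decides $s$ in the same way. In particular, a decision about $s$ passes from $\zeta$ to all of $\zeta T_m$.

Some member of $\zeta T_m$ decides $s$. Indeed, take $j$ from Lemma \ref{lem.amalg}. If $\zeta j$ does not reject $s$, then $\zeta j\theta T_n\sse\cX$ for some $\theta\in[s]$, and that lemma gives $\xi\in T_m$ such that $\zeta\xi$ accepts $s$.

By fusion, treating the stems of depth $m$ at stage $m$, some $\eta_1\in\eta T_{m_0}$ decides all stems of depth at least $m_0$. So does every member of $\eta_1T$. A second fusion, using Theorem \ref{thm.pigeon}, gives $\eta'\in\eta_1T_{m_0}$ which decides all successors of any one such stem in the same way.

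If $\eta'$ accepts all successors of $s$, it accepts $s$. So the successors of a rejected stem of depth at least $m_0$ are rejected. If $\eta'$ accepts $s_0$, we are done. Otherwise, for each $\theta\in[s_0]$, all sufficiently long stems of $\theta$ are rejected. No neighborhood $\eta'\theta T_n$ is then contained in $\cX$, so $\eta'\theta\notin\cX$.
\end{proof}

\begin{thm}\label{thm.Ellentuck}
For $\cX\sse T$, the following are equivalent.
\begin{enumerate}
\item $\cX$ has the property of Baire.
\item For every $\eta\in T$ and every stem $s$, of depth $m$ say, there is $\xi\in T_m$ such that $\eta\xi[s]$ is homogeneous for $\cX$.
\item $\cX$ is completely Ramsey.
\end{enumerate}
If $\cX$ is meager, then $\eta\xi[s]$ in \textup{(2)} can be made disjoint from $\cX$.
\end{thm}

\begin{proof}
If $\cX$ is nowhere dense, apply Lemma \ref{lem.dichotomy} to the complement of its closure. The resulting set $\eta\xi[s]$ is nonempty and open, so it must lie in that complement.

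Next let $\cX=\bigcup_k\cX_k$ be an increasing union of nowhere dense sets. By fusion, find $\eta'\in\eta T_m$ such that $\eta'[s']\cap\cX_k=\emptyset$ for all $k\ge m$ and all stems $s'$ of depth $k$. Every member of $T$ has stems of arbitrarily large depth, so $\eta'T\cap\cX=\emptyset$. This proves the last assertion.

A set with the property of Baire differs from an open set by a meager set. Avoiding the meager set and then applying Lemma \ref{lem.dichotomy} shows that (1) implies (2). Taking $s=r_n(\mathrm{id})$ shows that (2) implies (3). Finally, (3) implies that $\cX$ minus its interior is nowhere dense, which gives (1).
\end{proof}

Thus $T$, with inclusion of copies and the approximations $r_n$, is a topological Ramsey space in the sense of \cite{Todorcevic}.

\section{Main Theorems}\label{sec.main}

\subsection{Topological Ramsey spaces from finite big Ramsey degrees}

\begin{thm}\label{thm.main}
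For a countably infinite binary homogeneous structure $\bK$, the following are equivalent.
\begin{enumerate}
\item $\bK$ has finite big Ramsey degrees.
\item $\bK$ has a recurrent big Ramsey structure.
\item $\bK$ has a recurrent big Ramsey structure $\bM$ such that the space of all copies of $\bM$ in $\bM$ is a topological Ramsey space. In particular, a set of copies is completely Ramsey if and only if it has the property of Baire in the Ellentuck topology.
\end{enumerate}
In \textup{(3)}, $\bM$ can be found inside any given recurrent big Ramsey structure for $\bK$.
\end{thm}

\begin{proof}
Theorems \ref{thm.M} and \ref{thm.Ellentuck} show that (1) implies (3), and give the last sentence. The remaining implications hold by definition.
\end{proof}

\subsection{Colorings of arbitrary substructures}

Keep $\bM$ and $T$ as in Section \ref{sec.space}. We show that, inside a suitable copy, every copy of a given substructure extends to a copy of $\bM$. For strong subtrees, envelopes of infinite sets are used similarly in \cite[Chapter 6]{Todorcevic} and \cite{TU}.

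\begin{lem}[Envelopes]\label{lem.envelope}
Let $\bN$ be a substructure of $\bM$ with universe $N$, and let $\cR=\Emb(\bN,\bM)$. There is $\zeta\in T$ such that $\zeta f$ extends to a member of $T$ for every $f\in\cR$.
\end{lem}

\begin{proof}
For finite $Z\sse N$, let $c_Z$ color each map $Z\to K$ according to whether it extends to a member of $T$. If $N$ is finite, choose $\zeta\in T$ so that $c_N\zeta$ is a factor of $\tp^*$. This works because $\zeta\re N$ extends.

Suppose $N$ is infinite. Call $g\in\cR$ \emph{$m$-covered} if some $\theta\in T$ satisfies $\nu_m\theta=\nu_mg$ on $N$. This implies being $m'$-covered for $m'\le m$. We construct $\zeta_k\in T$ such that, with $m_k=\hat\zeta_k(k)$, every member of $\zeta_k\cR$ is $m_k$-covered. Let $\zeta_0$ be the identity.

Given $\zeta_k$, choose $v\in N$ such that at least $k+1$ levels below $|v|$ meet $N$. Members of $\cR$ preserve \eqref{eq.relations}, so $|fv|\ge k+1$ for all $f\in\cR$. Let $Z\sse N$ be a finite set which contains $v$ and meets every fiber of $\nu_{|v|}\re N$. For $g\in\cR$, the coloring $\nu_{|gv|}g$ is constant on these fibers. Hence
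\begin{equation}\label{eq.cover}
\text{if $g\in\cR$ and $g\re Z$ extends to a member of $T$, then $g$ is $|gv|$-covered.}
\end{equation}
Choose $\xi\in T_{m_k}$ such that $c_Z\xi$ is a factor of $\tp^*(\cdot/K_{m_k})$, and put $\zeta_{k+1}=\xi\zeta_k$. Note that here we multiply on the left.

Let $f\in\cR$, and let $\theta$ witness that $\zeta_kf$ is $m_k$-covered. By Theorem \ref{thm.local}, $\zeta_kf\re Z$ and $\theta\re Z$ have the same type over $K_{m_k}$. Since $\xi\theta\re Z$ extends to a member of $T$, so does $\zeta_{k+1}f\re Z$. Also $|\zeta_{k+1}fv|\ge\hat\zeta_{k+1}(k+1)$. By \eqref{eq.cover}, $\zeta_{k+1}f$ is $m_{k+1}$-covered.

The $m_k$ increase strictly. For $l\ge k$, the maps $\zeta_l$ and $\zeta_k$ agree on $K_k$, and $\nu_{m_k}\zeta_l=\nu_{m_k}\zeta_k$. So $\zeta=\lim_k\zeta_k$ exists in $T$, and for $f\in\cR$ the map $\zeta f$ is $m_k$-covered for every $k$, say by $\theta_k$. Since types record equalities, $\theta_k\re N$ converges pointwise to $\zeta f$. For any $y\in K$, choose $v\in N$ with $|y|\le|v|$. Then $|\theta_ky|\le|\theta_kv|$, so $\theta_ky$ takes finitely many values. A subsequence of $(\theta_k)$ therefore converges to a member of $T$ extending $\zeta f$.
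\end{proof}

The \emph{Souslin-measurable} subsets of a Polish space form the least $\sigma$-algebra containing the open sets and closed under the Souslin operation. They include the Borel and the analytic sets. Spaces of embeddings carry the topology of pointwise convergence.

\begin{thm}\label{thm.sub}
Let $\bK^*$ be a recurrent big Ramsey structure for a countably infinite binary homogeneous structure, and let $\bN$ be any finite or infinite substructure of $\bK^*$. Every finite Souslin-measurable coloring of $\Emb(\bN,\bK^*)$ is constant on $h\circ\Emb(\bN,\bK^*)$ for some $h\in\Emb(\bK^*,\bK^*)$.
\end{thm}

\begin{proof}
Take $\bM=\bK^*\eta$ from Theorem \ref{thm.M}. Then $\eta$ embeds $\bM$ into $\bK^*$, and recurrence gives an embedding $\alpha:\bK^*\to\bM$. Replacing $\bN$ by an isomorphic structure, assume $\bN\sse\bM$. Take $\zeta$ from Lemma \ref{lem.envelope}.

If $\chi$ is the given coloring, then $\theta\mapsto\chi(\eta\theta\re N)$ is Souslin-measurable on $T$. In any topological space, the sets with the property of Baire are closed under the Souslin operation \cite[29.14]{Kechris}. So by Theorem \ref{thm.Ellentuck}, this coloring is constant on $\xi T$ for some $\xi\in T$. Let $h=\eta\xi\zeta\alpha$. For $f\in\Emb(\bN,\bK^*)$ there is $\theta\in T$ extending $\zeta\alpha f$, and then $hf=\eta\xi\theta\re N$.
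\end{proof}

\subsection{Exact degrees of finite and infinite substructures}

Write $\bK\to_*(\bK)^{\bN}_{\ell,t}$ if for every Souslin-measurable $\ell$-coloring of the Cantor space of subsets of $K$, there is a copy of $\bK$ in which the copies of $\bN$ take at most $t$ colors.

\begin{cor}\label{cor.degrees}
Let $\bK$ be a countably infinite binary homogeneous structure with finite big Ramsey degrees, and let $\bK^*$ be a recurrent big Ramsey structure for it. Let $\bN$ be any substructure of $\bK$. Then $\bK\to_*(\bK)^{\bN}_{\ell,t}$ holds for all $\ell$ if and only if the copies of $\bN$ induce at most $t$ isomorphism types of substructures of $\bK^*$.
\end{cor}

\begin{proof}
The map sending an embedding to its image is Borel. If there are at most $t$ types, apply Theorem \ref{thm.sub} to each in turn. Conversely, the subsets of $K$ of a given type form an analytic set, and by recurrence every type occurs in every copy of $\bK$. So $t+1$ types give a coloring for which the relation fails.
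\end{proof}

\section{Big Ramsey structures may need infinite languages}\label{sec.example}

Let $\mathcal W$ be the class of finite graphs, with some vertices marked and some edges oriented, in which \emph{no clique contains both a marked vertex and a directed cycle}. This class has free amalgamation. Let $\bW$ be its Fra\"{\i}ss\'e limit.

\begin{thm}\label{thm.example}
The binary homogeneous structure $\bW$ has finite big Ramsey degrees, and $t_0(2n+1)\ge2^{\binom{2n}{n}}$ for $n\ge3$. Hence $\bW$ has no big Ramsey structure in a finite relational language.
\end{thm}

The last sentence follows from the first, because a finite relational language allows only $2^{r^{O(1)}}$ types of $r$-tuples. The class $\mathcal W$ is not finitely constrained, so the finiteness theorem of Zucker \cite{ZuckerFree} does not apply. We follow the plan of his proof, with its aged embeddings and envelopes, and take the pigeonhole step from \cite{HKS}.

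\subsection{Ages and tight embeddings}

Let $\bar p=(p_i)_{i<k}$ be types of new vertices over a finite structure $B$. The \emph{age} of $\bar p$ is the class of finite structures $X$, with vertices labeled by numbers $i<k$, which can be attached to $B$ to give a member of $\mathcal W$ in which each vertex labeled $i$ has type $p_i$. Extending the types to a larger base can only shrink the age.

For each $k$ there are finitely many ages. Indeed, for each clique $D\sse B$, record
\begin{itemize}
\item whether $D$ has a marked vertex, and whether it has a directed cycle;
\item the indices $i$ such that $p_i$ is adjacent to all of $D$;
\item the pairs $(i,i')$ for which a directed path leads from $p_i$ through $D$ to $p_{i'}$.
\end{itemize}
The set of these records, together with the markings of the $p_i$, determines the age.

Let $\bW$ have universe $\om$. Use the notation $\pi_n$ and $S_n$ with $K_n=\{0,\dots,n-1\}$, and let $\bT(n)=\{\pi_n(y):y\ge n\}$. A \emph{null extension} of a type adds no adjacencies. Building $\bW$ one vertex at a time, we arrange that every $p\in\bT(n)$ has a null extension of the form $\pi_h(h)$.

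A map which extends some types in $\bT(n)$ to a common level is \emph{boring} if it preserves their age. Restrictions and compositions of boring maps are boring. A boring map stays boring if one more type is added to its domain and sent to its null extension, since a clique containing a vertex of that type misses the new part of the base.

Fix distinct $p_0,\dots,p_{k-1}\in\bT(m)$, and call their images under boring maps \emph{boring tuples}. The properties just listed say that on the trees of extensions of the $p_i$, restricted to any levels $m=\ell_0<\ell_1<\cdots$, the boring maps form a boring extension system in the sense of Hubi\v{c}ka, Kone\v{c}n\'y and Smol\'{\i}k. Their Halpern--L\"auchli theorem \cite[Theorem 1.4]{HKS} states that for every finite coloring of the boring tuples, there is a boring strong product subtree whose boring tuples all have one color. We need only its first two levels, which give the following.

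\begin{itemize}
\item[(HL)] For every finite coloring of the boring tuples, there are $i$, a boring tuple $\bar x$ in $\bT(\ell_i)$ and a boring map $f$ on $\bT(\ell_{i+1})$ such that $f\bar y$ has the same color for all boring tuples $\bar y$ in $\bT(\ell_{i+1})$ extending $\bar x$.
\end{itemize}
Here $f$ has been completed by null extensions.

Consider structures enumerated in order type at most $\om$, with age contained in $\mathcal W$. An increasing embedding $\theta:\bY\to\bY'$ is \emph{tight} if for every vertex $n$ of $\bY$, the map
\[
F_n:\tp(y/Y_{<n})\longmapsto\tp(\theta y/Y'_{<\theta n})\qquad(y\ge n)
\]
is well defined and preserves age. Tight embeddings are closed under composition and fusion.

Every such $\bY$ has a tight embedding into $\bW$, built as follows. Suppose $\theta$ is defined below $n$. Suppose also that $F$ is an age-preserving map from the types $\tp(y/Y_{<n})$, $y\geq n$, into some $\bT(\ell)$, with $F(p)$ extending $\theta p$. Follow $F$ by \emph{any} boring map. Then take null extensions to the first level $h$ at which the image of $\tp(n/Y_{<n})$ is $\pi_h(h)$. This defines $F_n$ and $\theta n=h$. For the next step, extend each type over $h$ in the way its preimage is extended over $n$. Age is preserved, because a structure attached to $Y_{\le n}$ is a structure with one more vertex attached to $Y_{<n}$.

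\begin{lem}\label{lem.tight}
For every finite enumerated $\bA\in\mathcal W$ and every finite coloring of the tight embeddings $g:\bA\to\bW$, there is a tight $\eta:\bW\to\bW$ such that all $\eta g$ have the same color.
\end{lem}

\begin{proof}
Fix distinct $p_0,\dots,p_{k-1}\in\bT(m)$. A \emph{coding tuple} is a boring tuple $\bar q$ in some $\bT(h)$ with $q_0=\pi_h(h)$. A tight $\xi\in S_m$ acts on coding tuples through its maps $F_h$. We claim that for every finite coloring $\chi$ of the coding tuples, some such $\xi$ sends them all to tuples of one color.

Give each boring tuple the $\chi$-color of its first null extension which is a coding tuple. There are a boring tuple $\bar x$ and a color $\varepsilon$ such that for every level $\ell$ at or above that of $\bar x$:
\begin{itemize}
\item[$(*)$] some boring map on $\bT(\ell)$ sends all boring tuples in $\bT(\ell)$ extending $\bar x$ to tuples of color $\varepsilon$.
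\end{itemize}
Indeed, $(*)$ passes to smaller $\ell$ by null extension. If there were no such $\bar x$ and $\varepsilon$, we could choose $\ell_{i+1}$ so that $(*)$ fails at $\ell_{i+1}$ for all boring $\bar x$ in $\bT(\ell_i)$ and all $\varepsilon$. This contradicts (HL).

Now build $\xi$ by the construction above, starting with the identity below $m$ and a boring map on $\bT(m)$ which sends $\bar p$ to $\bar x$. At every step use a map given by $(*)$. This proves the claim.

For a tight $g:\bA\to\bW$ and $i<|A|$, let $u_i(g)=\pi_{g(i)}g$. The last of these determines $g$. For tight $\eta$, the value $u_i(\eta g)$ depends only on $\eta$ and $u_i(g)$. Furthermore, $u_i(g)$ determines $\pi_{g(i)+1}g$. Given $u_i(g)$, the value $u_{i+1}(g)$ amounts to a coding tuple over the distinct types $\pi_{g(i)+1}(gy)$ with $y>i$. There are finitely many values of $u_i(g)$ with $g(i)+1=m$. So the claim and fusion reduce a coloring which depends only on $u_{i+1}$ to one which depends only on $u_i$. Repeat this down to $u_0$, and apply the claim once more with $m=0$.
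\end{proof}

\subsection{Upper and lower bounds}

\begin{proof}[Proof of Theorem \ref{thm.example}]
Fix $k$. The \emph{shape} of a tuple of at most $k$ types records its age, which of its entries are equal, and which are \emph{null}, meaning adjacent to nothing. There are finitely many shapes. For each, fix a finite structure $G$ and a tuple of types over $G$ with that shape.

Form an enumerated structure $\bY\supseteq\bW$ as follows. Immediately before each vertex $n$ of $\bW$, insert one \emph{block} for each tuple $\bar p$ of at most $k$ types from $\bT(n+1)$. The block is a new copy of the structure $G$ for the shape of $\bar p$. Attach each $y>n$ in $\bW$ with $\pi_{n+1}(y)=p_i$ to this block by the $i$-th chosen type, and add no other adjacencies. A clique meets at most one block, so by the equality of ages, all finite substructures of $\bY$ lie in $\mathcal W$.

Let $X$ be a set of at most $k$ vertices of $\bW$. Call $z\in Y$ \emph{critical} if the types of the points of $X_{>z}$ have different shapes over $Y_{<z}$ and over $Y_{\le z}$. As the base grows, ages shrink, and equalities and null types can only disappear. So the number of critical vertices is bounded in terms of $k$.

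No vertex $n$ of $\bW$ is critical. To see this, let $\bar p$ list the types $\pi_{n+1}(x)$ for $x\in X_{>n}$. For $y>n$ in $\bW$, the type of $y$ over $Y_{\le n}$ is determined by $\pi_{n+1}(y)$, and is null if $\pi_{n+1}(y)$ is. Every member of the age of $\bar p$ is realized in $\bW$. Hence the shape over $Y_{\le n}$ is the shape of $\bar p$. This shape is already attained over the block for $\bar p$, which lies in $Y_{<n}$.

Let $Z$ be the union of $X$ and the blocks containing critical vertices. Its size is bounded in terms of $k$. If $z\notin Z$, then the points of $Z_{>z}\setminus X$ have null types over $Y_{\le z}$. So passing from $Y_{<z}$ to $Y_{\le z}$ neither separates two types of points of $Z_{>z}$ nor changes their age. By induction along $\bY$, as in the construction of tight embeddings, the inclusion of $Z$ in $\bY$ is tight.

Fix a tight $\phi:\bY\to\bW$. We have shown that every $k$-tuple in $\phi[W]$ has the form $g\bar a$, where $g:\bA\to\bW$ is tight and $(\bA,\bar a)$ belongs to a fixed finite list. Given a $k$-ary coloring $c$, apply Lemma \ref{lem.tight} to $g\mapsto c(g\bar a)$ for each entry of the list in turn. This gives $\eta$ such that the number of colors on $\eta\phi[W]$ is at most the length of the list. Thus $t_0(k)$ is finite.

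For the lower bound, let $n\ge3$. Color $(z,x_0,\dots,x_{2n-1})$ by the family of those $n$-element sets $I\sse2n$ for which some marked vertex $v\le z$ of $\bW$ is adjacent to all $x_i$ with $i\in I$. We show that every family $\mathcal A$ of $n$-element subsets of $2n$ occurs in every copy $\bW'$ of $\bW$.

In $\bW'$, choose pairwise nonadjacent marked vertices $v_I$ for $I\in\mathcal A$, and a vertex $z$ above them. Let $p_i$ be the type, over the $v_I$, of an unmarked vertex adjacent to exactly those $v_I$ with $i\in I$. For each $n$-element $I\notin\mathcal A$, let $C_I$ be an unmarked clique with one vertex of each label in $I$, whose oriented edges form a single directed $n$-cycle. Let $X$ be the disjoint union of the $C_I$ and one vertex of each label. No $v_J$ is adjacent to all of a $C_I$, so $X$ belongs to the age of $\bar p$.

This age is a free amalgamation class, so it has the Ramsey property for vertices of each label \cite{NR}. Hence $X$ has a realization in $\bW'$ over the $v_I$ on which $\pi_{z+1}$ depends only on the label. Choose $x_i$ with label $i$ in this realization. Every $I\in\mathcal A$ belongs to the color of $(z,\bar x)$. If some $I\notin\mathcal A$ did, a marked vertex would be adjacent to all of $C_I$, which is forbidden. So the color is $\mathcal A$.
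\end{proof}

By Theorems \ref{thm.main} and \ref{thm.sub}, $\bW$ nevertheless has a recurrent big Ramsey structure whose copies form a topological Ramsey space and which recovers its exact degrees.

\end{document}
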